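\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumerate}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\zero}{\mathbf{0}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{Mixing completely scrambled systems have a short construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Boro\'nski, Kupka and Oprocha that the Cantor set carries a topologically mixing, completely scrambled homeomorphism. The example is a shift space generated by two concatenation rules, and one counting argument shows that all pairs of distinct points are Li-Yorke. A change of alphabet gives mixing completely scrambled homeomorphisms on contractible continua of every finite dimension $n\geq 1$.
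\end{abstract}
\maketitle

\section{Introduction}
Let $T$ be a continuous map of a compact metric space $(X,d)$ into itself. Following the work of Li and Yorke \cite{LY}, two points $x,y\in X$ are called a \textit{Li-Yorke pair} if
$$
\liminf_{n\to \infty} d(T^n(x),T^n(y))=0<\limsup_{n\to \infty} d(T^n(x),T^n(y)).
$$
Much is known about how large a set can be if any two of its points form such a pair (see \cite{BHS}). When $X$ itself has this property, the system is called \textit{completely scrambled}. Huang and Ye \cite{HY} found completely scrambled homeomorphisms on the Cantor set and on continua of all finite dimensions, but these were not transitive. Transitive examples come from the uniformly rigid systems of Katznelson and Weiss \cite{KW} (see also \cite{AAB}), and weakly mixing ones were obtained by Fory\'s, Huang, Li and Oprocha \cite{FHLO}. Uniform rigidity excludes mixing, so that route goes no further. Shimomura \cite{Shim} built a transitive example on the Cantor set by means of graph covers, and by developing his method Boro\'nski, Kupka and Oprocha \cite{BKO} reached the following result.

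\begin{thm}\label{main}
The Cantor set admits a homeomorphism which is both mixing and completely scrambled.
\end{thm}

Most of the work in \cite{Shim} and \cite{BKO} goes into excluding asymptotic pairs. Each point is given a degree, and two orbits are compared along the cycles of the graphs, with separate arguments for degrees which are equal, differ by one, or differ by more. The purpose of this note is to prove Theorem~\ref{main} without any such comparison. Our system is a shift space $(X,\sigma)$ over the alphabet $\{0,1,\frac12,\frac14,\ldots\}$ in which
\begin{equation}\label{eq:half}
(x/2,\,y/2)\in\omega_{\sigma\times\sigma}(x,y)\qquad\text{for all }x,y\in X.
\end{equation}
Halving is injective, so distinct points are not asymptotic. Its iterates tend to zero, so all pairs are proximal. To get \eqref{eq:half}, we make every nonzero point repeat itself with half the amplitude after time $4^j$, for roughly three out of every five exponents $j$ or more. Any two points then share infinitely many exponents, and the remaining exponents leave enough room for mixing.

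Several ingredients have predecessors. Shift spaces over a subset of $[0,1]$, in which scrambling is read off from limit points of pairs, are used in \cite{KW,AAB,FHLO}, and \eqref{eq:half} is our substitute for the rigidity present there. The exponent of a letter $2^{-k}$ plays a role similar to Shimomura's degree, and, as in \cite{BKO}, mixing comes from inserting gaps of all lengths. Removing asymptotic pairs by recording the present, ever more faintly, in the future is in the spirit of Downarowicz and Lacroix \cite{DL}. A general criterion for complete scrambling in terms of limits of iterates is due to Akin and Glasner \cite{AG}. No result of these papers is used in the proofs below.

It is also shown in \cite{BKO} that in each dimension $n\geq 1$ there is a transitive completely scrambled homeomorphism of a continuum, which answers a question from \cite{HY}, and a weakly mixing one of a compactum. Later Oprocha \cite{Lelek} found a weakly mixing example on the Lelek fan. In Section~\ref{sec:dim} we recover both of these results of \cite{BKO} in the following stronger form, for which we know of no earlier source.

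\begin{thm}\label{main:2}
For each integer $n\geq 1$, some contractible continuum of dimension $n$ admits a mixing completely scrambled homeomorphism.
\end{thm}

\section{Preliminaries}

\subsection{Mixing and chaos}
Let $T$ be a homeomorphism of a compact metric space $(X,d)$. The \textit{$\omega$-limit set} $\omega_T(x)$ consists of the limits of all convergent subsequences of $(T^n(x))_{n\geq 0}$. It is closed and invariant, so $y\in\omega_T(x)$ implies $\omega_T(y)\subset\omega_T(x)$. We say that:
\begin{enumerate}[(i)]
\item a pair $x,y$ is \textit{proximal} if $\liminf_{n\to\infty} d(T^n(x),T^n(y))=0$, that is, if $\omega_{T\times T}(x,y)$ meets the diagonal of $X\times X$;
\item a pair $x,y$ is \textit{asymptotic} if $\lim_{n\to\infty} d(T^n(x),T^n(y))=0$, that is, if $\omega_{T\times T}(x,y)$ is contained in the diagonal;
\item $T$ is \textit{mixing} if, for any nonempty open $U,V\subset X$, the set $T^n(U)$ meets $V$ for all large $n$.
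\end{enumerate}
Thus $T$ is completely scrambled exactly when all pairs are proximal and no two distinct points are asymptotic. A \textit{Cantor set} is a nonempty zero-dimensional compact metrizable space with no isolated points, and a \textit{continuum} is a compact connected metrizable space.

\subsection{Words and sequences}
Until Section~\ref{sec:dim} our alphabet is the compact set
$$
A=\{0\}\cup\{2^{-k}:k\geq 0\}\subset[0,1].
$$
With the product topology, $A^\Z$ is compact, metrizable and zero-dimensional, and the shift $\sigma(x)(t)=x(t+1)$ is a homeomorphism of it. The zero sequence is denoted by $\zero$.

A \textit{word} is a finite string of letters of $A$. We write $|u|$ for the length of a word $u$, juxtaposition for concatenation, and $0^r$ for a string of $r$ zeros. Words and sequences are halved letter by letter. A word $u$ \textit{occurs in $x\in A^\Z$ at $p$} if $u=x(p)\ldots x(p+|u|-1)$. Such an occurrence is a \textit{block} of $x$, and it \textit{contains} the positions $p,\ldots,p+|u|-1$.

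\section{A homeomorphism built from echoes}
\subsection{Construction of $(X,\sigma)$}\label{sec:constr}

The \textit{echo} of a word $u$ is the word
$$
e(u)=0^{|u|}\;u\;(u/2)\;0^{|u|}
$$
of length $4|u|$. We call $u$ the \textit{first copy} and $u/2$ the \textit{second copy} in $e(u)$. The \textit{admissible} words are those obtained from the nonzero letters by finitely many applications of the following two rules.
\begin{enumerate}
\item[(E)] If $u$ is admissible, then so is $e(u)$.
\item[(J)] If $u,v$ are admissible, $|u|=|v|$, $L=4^3|u|$ and $0\leq r<3L$, then the \textit{join}
$$
e^3(u)\;0^r\;e^3(v)\;0^{14L-r},
$$
which has length $16L$, is admissible.
\end{enumerate}
The length of an admissible word is a power of $4$. Both rules commute with halving, so $u/2$ is admissible whenever $u$ is.

\begin{rem}\label{rem:margin}
An admissible word of length $4^j>1$ begins and ends with at least $4^{j-3}$ zeros, as one sees directly from \textup{(E)} and \textup{(J)}. Hence, for every $j\geq 0$, if an admissible block of $x$ of length $4^j$ contains a position $s$ with $x(s)\neq 0$, then it contains all $t$ with $|t-s|\leq 4^{j-3}$.
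\end{rem}

Place an admissible word $u$ at any position in $\Z$. Extend it to $e(u)$, with $u$ as the first copy, extend this in the same way to $e^2(u)$, and so on. These blocks grow in both directions, so they determine a point of $A^\Z$.

\begin{defn}
Let $X_0$ be the set of all points obtained in this way, and let $X$ be its closure in $A^\Z$.
\end{defn}

Since $\sigma(X_0)=X_0$, the shift restricts to a homeomorphism of $X$.

\subsection{Properties of $(X,\sigma)$}\label{sec:prop}
For $x\in X$ and $s\in\Z$ put
$$
G(x,s)=\{j\geq 0 : x(t+4^j)=x(t)/2 \text{ whenever } |t-s|\leq 4^{j-3}\}.
$$
The next lemma is the main step of the proof.

\begin{lem}\label{lem:count}
If $x\in X$ and $x(s)>2^{-k}$, then for every integer $J\geq 1$ the set $G(x,s)$ has at least $3J-k$ elements in $[0,5J)$.
\end{lem}
\begin{proof}
Fix $s$, $k$ and $J$. The hypothesis is an open condition on $x$. The conclusion is a closed one, since each condition $j\in G(x,s)$ is closed and only finitely many $j$ are involved. So we may assume that $x\in X_0$.

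Then $s$ lies in an admissible block of $x$ of length at least $4^{5J}$. We undo the construction of this block, following the position $s$, which is never in an inserted string of zeros. From an echo we pass to the copy containing $s$. From a join we pass to whichever of $e^3(u)$, $e^3(v)$ contains $s$, and then undo three echoes, which is possible because $e(w)/2=e(w/2)$. Continuing down to a single letter and reversing the order, we get nested admissible blocks
\begin{equation}\label{eq:chain}
x(s)=w_0,\ w_1,\ \ldots,\ w_m,\qquad |w_m|\geq 4^{5J},
\end{equation}
all containing $s$. Each step from $w_i$ to $w_{i+1}$ is an echo or a join, and each join comes immediately after three echoes.

Let $|w_i|=4^j$. Say that the step from $w_i$ to $w_{i+1}$ \textit{covers} $j$ if it is an echo (so $|w_{i+1}|=4^{j+1}$), and covers $j$ and $j+1$ if it is a join (so $|w_{i+1}|=4^{j+2}$). Every integer in $[0,5J)$ is covered by exactly one step. Joins are separated by at least three echoes, so they cover at most two of any five consecutive integers. Therefore at least $3J$ integers in $[0,5J)$ are covered by echoes.

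The largest letter of $w_i$ does not decrease with $i$, and it doubles whenever $w_i$ is the second copy in the echo $w_{i+1}$. It starts above $2^{-k}$ and never exceeds $1$, so this happens at most $k$ times. In every other echo step, $w_i$ is the first copy. If $|w_i|=4^j$, this means that $x(t+4^j)=x(t)/2$ for all positions $t$ of $w_i$, and so $j\in G(x,s)$ by Remark~\ref{rem:margin}.
\end{proof}

\begin{lem}\label{lem:half}
For all $x,y\in X$ we have $(x/2,y/2)\in\omega_{\sigma\times\sigma}(x,y)$.
\end{lem}
\begin{proof}
There are $s$ and $k$ such that $G(x,s)$ has at least $3J-k$ elements in $[0,5J)$ for every $J$. This is Lemma~\ref{lem:count} if $x\neq\zero$, while $G(\zero,0)$ contains every $j\geq 0$. Choose $s'$ and $k'$ for $y$ in the same way. Then $G(x,s)\cap G(y,s')$ has at least
$$
(3J-k)+(3J-k')-5J=J-k-k'
$$
elements for every $J$, so it is infinite. As $j\to\infty$ within this set, $\sigma^{4^j}(x)\to x/2$ and $\sigma^{4^j}(y)\to y/2$ in every coordinate.
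\end{proof}

\begin{cor}\label{cor:scr}
The system $(X,\sigma)$ is completely scrambled.
\end{cor}
\begin{proof}
Let $x\neq y$ and $\Omega=\omega_{\sigma\times\sigma}(x,y)$. By Lemma~\ref{lem:half}, $\Omega$ contains the point $(x/2,y/2)$, which is off the diagonal. So $x,y$ are not asymptotic. Since $\Omega$ contains the $\omega$-limit set of each of its points, Lemma~\ref{lem:half} and induction give $(x/2^i,y/2^i)\in\Omega$ for all $i\geq 1$. Hence $(\zero,\zero)\in\Omega$, and $x,y$ are proximal.
\end{proof}

\begin{lem}\label{lem:mixing}
The system $(X,\sigma)$ is mixing.
\end{lem}
\begin{proof}
Let $U,V\subset X$ be nonempty and open. Both meet $X_0$, and each point of $X_0$ is exhausted by admissible blocks of all sufficiently large lengths $4^j$. So there are admissible words $u,v$ of equal length and $p,q\in\Z$ such that a point of $X$ lies in $U$ if $u$ occurs in it at $p$, and lies in $V$ if $v$ occurs in it at $q$.

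Given $N\geq 4^3|u|$, choose $m\geq 3$ so that $L=4^m|u|$ satisfies $L\leq N<4L$. By (J), applied to $e^{m-3}(u)$ and $e^{m-3}(v)$, the word
$$
e^m(u)\;0^{N-L}\;e^m(v)\;0^{15L-N}
$$
is admissible. In it, $e^m(v)$ starts $N$ places after $e^m(u)$. Moreover $u$ occurs in $e^m(u)$ at the same distance from the left end as $v$ does in $e^m(v)$. Hence there is $z\in X_0$ in which $u$ occurs at $p$ and $v$ occurs at $p+N$. Then $z\in U$ and $\sigma^{N+p-q}(z)\in V$. As $N\geq 4^3|u|$ was arbitrary, $\sigma$ is mixing.
\end{proof}

\section{Applications}
\subsection{Proof of Theorem~\ref{main}}
By Corollary~\ref{cor:scr} and Lemma~\ref{lem:mixing}, the homeomorphism $\sigma\colon X\to X$ is completely scrambled and mixing. The space $X\subset A^\Z$ is compact, zero-dimensional and has more than one point. If $x\in X$ were isolated, then mixing with $U=V=\{x\}$ would give $\sigma^N(x)=x$ for all large $N$, and mixing would fail for $U=\{x\}$, $V=X\setminus\{x\}$. So $X$ is a Cantor set. \qed

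\subsection{Proof of Theorem~\ref{main:2}}\label{sec:dim}
Fix $n\geq 1$. The set
$$
\Gamma=\{a\in\C^n : a_1\in(0,\infty),\ |a_2|=\ldots=|a_n|=a_1\}
$$
is a topological group under coordinatewise multiplication. Put $\|a\|=a_1$, and replace the alphabet by
$$
A=\{0\}\cup\{a\in\Gamma:\|a\|\leq 1\}.
$$
This is the cone over the $(n-1)$-torus (an arc if $n=1$). It is compact, has dimension $n$, and is closed under multiplication and halving. Fix a dense sequence $\gamma_1,\gamma_2,\ldots$ in $\Gamma$, and let $\ell(u)$ denote the first nonzero letter of a word $u$. Repeat the construction of Section~\ref{sec:constr} over the new alphabet, with one restriction: rule (J) may be applied only if
\begin{equation}\label{eq:ratio}
\ell(v)/\ell(u)\in\{\gamma_1,\ldots,\gamma_L\}.
\end{equation}
Multiplying all letters by a nonzero $c\in A$ commutes with both rules and preserves \eqref{eq:ratio}, so it preserves admissibility. It follows that $cX\subset X$ for every $c\in A$. In particular $(\lambda,x)\mapsto\lambda x$, $\lambda\in[0,1]$, contracts $X$ to $\zero$. Thus $X$ is a contractible continuum.

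Lemmas~\ref{lem:count} and \ref{lem:half} and Corollary~\ref{cor:scr} hold with the same proofs, the size of a letter $a$ being now $\|a\|$. So $(X,\sigma)$ is completely scrambled.

In the proof of Lemma~\ref{lem:mixing} we only have to secure \eqref{eq:ratio}. Choose $u,v,p,q$ as there, the block $v$ containing all coordinates restricted by some basic open subset of $V$ around the chosen point of $X_0$. Then $v$ may be replaced by $cv$ for any $c\in\Gamma$ with $\|c\|<1$ which is close enough to the identity. These $c$ form a nonempty open subset of $\Gamma$, so we may assume that $\ell(v)/\ell(u)=\gamma_i$ for some $i$. Echoes do not change $\ell$, so the join used in that proof is allowed as soon as $L\geq i$, hence for all large $N$. Thus $(X,\sigma)$ is mixing.

It remains to find the dimension. For any $x\in X\setminus\{\zero\}$ the map $c\mapsto cx$ embeds $A$ in $X$, so $\dim X\geq n$.

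For the upper bound, note that the admissible words $w$ of a given length have only finitely many normalizations $w/\ell(w)$. This follows by induction on the length. Indeed, the normalization of $e(u)$ is determined by that of $u$, and the normalization of a join is determined by those of $u$ and $v$, the gap $r$ and the ratio in \eqref{eq:ratio}.

Given $t\in\Z$, fix $j\geq 0$ with $|t|\leq 4^{j-3}$. If $x\in X_0$ and $x(s)\neq 0$, then a sufficiently long chain \eqref{eq:chain} includes a block of length $4^j$ or $4^{j+1}$, and this block contains $s+t$ by Remark~\ref{rem:margin}. Hence the ratio $x(s+t)/x(s)$ belongs to a finite set $Q_t\subset\Gamma\cup\{0\}$ which depends only on $t$. By continuity the same is true for all $x\in X$ with $x(s)\neq 0$. Therefore the map
$$
x\longmapsto\Big(x(s),\ \big(x(s+t)/x(s)\big)_{t\in\Z}\Big)
$$
embeds the compact set $X_{s,k}=\{x\in X:\|x(s)\|\geq 2^{-k}\}$ in $A\times\prod_{t\in\Z}Q_t$.

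We now use two classical facts about separable metric spaces \cite[Chapter~III]{HW}: the dimension of a product of two nonempty spaces is at most the sum of their dimensions, and a countable union of closed sets of dimension at most $n$ has dimension at most $n$. Since $\prod_t Q_t$ is zero-dimensional, the first fact gives $\dim X_{s,k}\leq n$. Since $X=\{\zero\}\cup\bigcup_{s,k}X_{s,k}$, the second gives $\dim X\leq n$. \qed

\end{document}
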